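\documentclass[11pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\Lm}{\mathcal L_m}
\newcommand{\M}{\mathcal M}
\newcommand{\vr}{\varrho}

\begin{document}
\title{Rotating black-holes immersed in a magnetic or electric background in Entangled Relativity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that Entangled Relativity has neutral rotating black-holes immersed in a magnetic or electric field. They exist for every angular momentum, every non-zero flux and every non-degenerate horizon size, and they are smooth on the axis and on the horizon. The construction is non-perturbative, although not in closed form. We also prove that these black-holes cannot have the Melvin asymptotics of the known static solution: any angular momentum or charge changes the power laws that govern the fields at infinity. We construct the backgrounds that replace the Melvin one. For weak fields, the potentials of the solution are given by an explicit formula with a uniform error bound. It follows that every subextremal Kerr black-hole is a smooth limit of exact solutions of Entangled Relativity as the field vanishes.
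\end{abstract}

\section{Introduction}

Entangled Relativity replaces the sum of the curvature and matter Lagrangians by the ratio $\Lm^2/R$ \cite{LMC}. It cannot be formulated in vacuum, so the black-holes of General Relativity can only arise in it as limits of solutions with matter. The first examples were charged, either static \cite{MS} or slowly rotating \cite{WAM}. Minazzoli and Wavasseur then obtained neutral ones by immersing a Schwarzschild black-hole in a magnetic or electric field \cite{MW}, and left the rotating case open. They later added a scalar charge, and argued from the field equations that all vacuum spacetimes should arise as limits \cite{MW2}. To our knowledge, no neutral family that tends to Kerr has been constructed.

With an electromagnetic field, the theory is the Einstein--Maxwell--dilaton theory with coupling $\alpha^2=1/12$. Static magnetized black-holes are known for every $\alpha$ \cite{DGKT,MWL}. Rotating ones have been obtained from hidden symmetries, which exist for $\alpha=0$ \cite{EW,GMP} and $\alpha^2=3$ \cite{Y13,MLL}, or when an axion is added \cite{MLL}. For other couplings, even the asymptotically flat rotating charged solutions have been studied through expansions \cite{HH,WAM} or numerically \cite{HRC}. Yazadjiev proved that those are unique for $\alpha^2\le3$, by showing that the space of potentials has non-positive curvature \cite{Y10}.

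Here we combine this curvature property with Weinstein's method of singular harmonic maps \cite{W90,W96,KWY}, which needs no hidden symmetry. Three further steps are required. First, the asymptotic conditions have to be found, because those of \cite{MW} turn out to exclude rotation (Theorem~\ref{th:nogo} and Proposition~\ref{pr:bg}). Second, one needs an approximate solution with the new asymptotics. Third, regularity on the axis has to be proved, since the theorems of \cite{W90,LT,Ng} concern hyperbolic targets. The outcome is an existence theorem with no smallness assumption (Theorem~\ref{th:main}), together with a controlled Kerr limit (Theorem~\ref{th:lim}).

\section{Field equations}

We use the units of \cite{MW}, with $c=1$ and $\Lm=-\frac12F_{\mu\nu}F^{\mu\nu}$. The field equations are
\begin{equation}\label{eq:ER}
G_{\mu\nu}=\kappa T_{\mu\nu}+\kappa^2(\nabla_\mu\nabla_\nu-g_{\mu\nu}\Box)\kappa^{-2},\qquad
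\nabla_\sigma(\kappa^{-1}F^{\mu\sigma})=0,\qquad R=-\kappa\Lm .
\end{equation}
They follow from the Lagrangian $R/(2\kappa^2)+\Lm/\kappa$, in which $\kappa$ is varied independently. Setting
\[
\kappa=e^{2\alpha\phi},\qquad g=\kappa^2\tilde g,\qquad \alpha=\frac1{2\sqrt3},
\]
turns this Lagrangian into $\frac12[\tilde R-2(\partial\phi)^2-e^{-2\alpha\phi}F^2]$ for the metric $\tilde g$ \cite{MS}. We also require $\Lm\neq0$ on a dense open set, so that $\kappa$ really is the smooth extension of $-R/\Lm$.

\subsection{Stationary and axisymmetric fields}

Fix $\sigma>0$, and write the Weyl coordinates as $\rho=\sigma\sinh\xi\sin\theta$ and $z=\sigma\cosh\xi\cos\theta$. The horizon will be at $\xi=0$, so $2\sigma$ is its length in Weyl coordinates. We consider
\begin{equation}\label{eq:ansatz}
\tilde g=e^{2u}(d\varphi-\omega\,dt)^2+e^{-2u}\left[-\rho^2dt^2+e^{2\gamma}(d\xi^2+d\theta^2)\right],\qquad A=\psi\,d\varphi+A_t\,dt ,
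\end{equation}
where all functions depend on $(\xi,\theta)$ only. Define
\[
\lambda_1=u+\alpha\phi,\qquad \lambda_2=u-\alpha\phi,\qquad \lambda_3=2u .
\]
With $\star d\xi=d\theta$ and $\star d\theta=-d\xi$, the electric potential $\chi$ and the twist potential $w$ are defined by
\begin{equation}\label{eq:dual}
dA_t+\omega\,d\psi=\rho e^{-2\lambda_2}\star d\chi,\qquad
d\omega=-2\rho e^{-2\lambda_3}\star\Theta,\qquad \Theta:=dw-2\psi\,d\chi .
\end{equation}
Up to a renaming of the potentials, the reduction in \cite{Y10} gives the following. The map $\Psi=(u,\phi,\psi,\chi,w)$ takes values in $\mathbb R^5$ with the metric
\[
h=du^2+d\phi^2+p_1^2+p_2^2+p_3^2,\qquad
p_1=e^{-\lambda_1}d\psi,\quad p_2=e^{-\lambda_2}d\chi,\quad p_3=e^{-\lambda_3}\Theta ,
\]
and the field equations state that its tension $\tau$ vanishes. The orthonormal components of $\tau$ are
\begin{equation}\label{eq:tau}
\begin{aligned}
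\tau_u&=\Delta u+|p_1|^2+|p_2|^2+2|p_3|^2, &\qquad \tau_1&=\operatorname{div}p_1-\nabla\lambda_1\cdot p_1+2p_2\cdot p_3,\\
\tau_\phi&=\Delta\phi+\alpha(|p_1|^2-|p_2|^2), & \tau_2&=\operatorname{div}p_2-\nabla\lambda_2\cdot p_2-2p_1\cdot p_3,\\
&& \tau_3&=\operatorname{div}p_3-\nabla\lambda_3\cdot p_3 .
\end{aligned}
\end{equation}
Here $\Delta=\partial_\xi^2+\coth\xi\,\partial_\xi+\partial_\theta^2+\cot\theta\,\partial_\theta$ is the Laplacian of
\[
\M=\mathbb H^2\times\mathbb S^2
\]
acting on functions invariant under the rotations of both factors. All gradients and norms refer to $\M$. In this picture the horizon consists of interior points, and the only singular set is the axis $\mathcal A=\{\sin\theta=0\}$.

When $\tau=0$, Eqs.~\eqref{eq:dual} are integrable. So is the remaining equation,
\begin{equation}\label{eq:gamma}
2D\gamma\,D\ln\rho-\rho^{-1}D^2\rho=2h(D\Psi,D\Psi),\qquad D=\partial_\xi-i\partial_\theta ,
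\end{equation}
which implies $(\partial_\xi^2+\partial_\theta^2)\gamma=-|d\Psi|^2$.

We assume that there is no magnetic charge. On the northern and southern half-axes one then has
\[
\psi=0,\qquad \chi=\pm Q,\qquad w=\pm2J ,
\]
where $Q$ is the electric charge and $J$ is the conserved angular momentum, electromagnetic part included. We call $\Psi$ \emph{regular} if, near each half-axis, the functions
\begin{equation}\label{eq:reg}
U=u-\ln\sin\theta,\qquad \phi,\qquad \hat\psi=\frac{\psi}{\sin^2\theta},\qquad
\hat\chi=\frac{\chi\mp Q}{\sin^2\theta},\qquad \hat w=\frac{w\mp2J}{\sin^4\theta}
\end{equation}
are smooth on $\M$.

\subsection{The space of potentials}

The metric $h$ is invariant under translations of $\chi$ and $w$, under the mirror map $(\chi,w)\to(-\chi,-w)$, and under the dilations
\[
(u,\phi,\psi,\chi,w)\to(u+\ln b,\ \phi,\ b\psi,\ b\chi,\ b^2w).
\]
For $\alpha^2\le3$ it is complete and has non-positive sectional curvature \cite{Y10}. Let $d$ be its distance function. We use three standard facts about maps into a complete, simply connected space of non-positive curvature.
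\begin{itemize}
\item[(H1)] Two smooth maps obey $\Delta\,d(\Psi,\Psi')\ge-|\tau(\Psi)|-|\tau(\Psi')|$ wherever they differ \cite{SY,W96}.
\item[(H2)] On a smooth bounded domain, the Dirichlet problem for harmonic maps with smooth data has a smooth solution \cite{Ham}. It is unique by (H1).
\item[(H3)] If a harmonic map sends a ball of radius $R\le1$ into a ball of radius $D_0$, then $|d\Psi|\le C(D_0)/R$ on the concentric ball of radius $R/2$ \cite{Cheng}. Higher derivatives are then bounded by Schauder estimates.
\end{itemize}
We also use that $\mathcal A$ has codimension two, so that bounded subharmonic functions extend across it.

\section{Rotating black-hole in a magnetic field}

\subsection{The Melvin asymptotics excludes rotation}

Far from the black-hole, the solution of \cite{MW} tends to the dilatonic Melvin universe \cite{DGKT},
\begin{equation}\label{eq:melvin}
e^{2u}=\rho^2\Lambda^{-24/13},\qquad \kappa=\Lambda^{-2/13},\qquad \psi=\frac{B\rho^2}{2\Lambda},\qquad \chi=w=0,\qquad \Lambda=1+\frac{13}{48}B^2\rho^2 .
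\end{equation}
It is natural to look for rotating solutions with the same behavior. There are none, even if the behavior is only required up to bounded factors.

\begin{theorem}\label{th:nogo}
Let $\Psi$ be a regular solution defined for $\xi\ge\xi_0$, and let $B\ne0$. Suppose that $\psi$ is bounded, and that $u$ and $\phi$ differ from their values in Eq.~\eqref{eq:melvin} by bounded functions. Then $J=Q=0$.
\end{theorem}

\begin{proof}
The function $Y=\phi-\alpha u+\alpha\ln\rho$ vanishes for \eqref{eq:melvin}, so it is bounded. It is smooth across the axis. Since $\Delta\ln\rho=0$, Eq.~\eqref{eq:tau} gives
\[
\Delta Y=2\alpha(|p_2|^2+|p_3|^2).
\]
Let $G(\xi)=\int_0^\pi(|p_2|^2+|p_3|^2)\sin\theta\,d\theta$. The hypotheses give $e^{2\lambda_2}+e^{2\lambda_3}\le C\rho^2\Lambda^{-22/13}$. The right-hand side is integrable on $(0,\infty)$ against $d\rho/\rho$. Therefore $\int_0^\pi(e^{2\lambda_2}+e^{2\lambda_3})\,d\theta/\sin\theta$ is bounded uniformly in $\xi$.

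Now integrate $d\chi$ and $dw=\Theta+2\psi\,d\chi$ from pole to pole at fixed $\xi$. The Cauchy--Schwarz inequality yields $Q^2+J^2\le C\,G(\xi)$. Hence $\bar Y=\int_0^\pi Y\sin\theta\,d\theta$ obeys
\[
(\sinh\xi\,\bar Y')'\ge c\,(Q^2+J^2)\sinh\xi
\]
for some $c>0$. Unless $Q=J=0$, the function $\bar Y$ grows at least linearly, which is a contradiction.
\end{proof}

The argument is empty for $\alpha=0$. It also fails for $\alpha^2=3$, where $e^{2\lambda_2}$ grows with $\rho$, and where charged black-holes with Melvin asymptotics do exist \cite{Y13}.

\subsection{The backgrounds}

A geodesic $c(s)$ of $h$ gives a cylindrically symmetric solution $\Psi=c(\ln\rho)$. This is a classical way of producing solutions; see \cite{BM} for a recent use in dilaton gravity. We call $c$ a \emph{background} if $c(s)-(s,0,0,Q,2J)\to0$ as $s\to-\infty$ and if, for some constants $(B,E,S)$,
\begin{equation}\label{eq:ode}
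\begin{gathered}
\psi'=e^{2\lambda_1}P_1,\qquad \chi'=e^{2\lambda_2}P_2,\qquad w'-2\psi\chi'=Se^{2\lambda_3},\\
u''=-(k_1^2+k_2^2+2k_3^2),\qquad \phi''=\alpha(k_2^2-k_1^2).
\end{gathered}
\end{equation}
Here
\[
P_1=B-2S(\chi-Q),\qquad P_2=E+2S\psi,\qquad (k_1,k_2,k_3)=(e^{\lambda_1}P_1,\ e^{\lambda_2}P_2,\ e^{\lambda_3}S).
\]
These are the geodesic equations, with three first integrals made explicit. The constants $B$ and $E$ fix the magnetic and electric fields on the axis. The constant $S$ is a swirl in the sense of \cite{AMV}, since $d\omega=2S\,dz$.

The right-hand sides of \eqref{eq:ode} are $O(e^{2s})$ as $s\to-\infty$. Integrating from $-\infty$ therefore gives a contraction on some interval $(-\infty,s_0]$. So there is exactly one background for each $(B,E,S,Q,J)$, and it depends smoothly on these parameters. It extends to all $s$ by completeness, and it obeys $u'^2+\phi'^2+\sum k_i^2=1$. The parameters $Q$ and $J$ only translate $\chi$ and $w$. The case $E=S=Q=J=0$ is \eqref{eq:melvin}.

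We call a background \emph{centered} if $\chi$ and $w$ tend to zero as $s\to+\infty$. A centered background and its mirror image approach each other far from the axis. They can thus serve as the northern and southern asymptotics of a single spacetime. The magnetic flux of a background is $\Phi=2\pi\psi(+\infty)$.

\begin{proposition}\label{pr:bg}
For every $(\Phi,Q,J)\neq0$ there is a centered background with these values. For such a background, define
\[
n_2=e^{-\lambda_2}\chi,\qquad n_3=e^{-\lambda_3}(w-2\psi\chi).
\]
Then
\begin{equation}\label{eq:decay}
k_2,\ k_3,\ n_2,\ n_3=O(e^{-s/2})\qquad\text{as } s\to+\infty .
\end{equation}
\end{proposition}

\begin{proof}
Take any $q=(B,E,S)\ne0$. Equations~\eqref{eq:ode} give $|\phi''|\le-\alpha u''$, and hence $|\phi'|\le\alpha(1-u')$. The function $u'$ is decreasing and bounded, so the $k_i$ are square integrable. Their derivatives
\begin{equation}\label{eq:k}
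k_1'=\lambda_1'k_1-2k_2k_3,\qquad k_2'=\lambda_2'k_2+2k_1k_3,\qquad k_3'=\lambda_3'k_3
\end{equation}
are bounded, so $k_i\to0$. At $s=+\infty$ we thus have $1-u'^2=\phi'^2\le\alpha^2(1-u')^2$, with $u'<1$. It follows that
\[
u'(+\infty)\le-\frac{1-\alpha^2}{1+\alpha^2}=-\frac{11}{13}.
\]
Choose $s_1$ such that $u'(s_1)<-3/4$. This inequality persists for nearby $q$. For those $q$ and for $s\ge s_1$,
\[
\lambda_1',\ \lambda_2'\le u'+\alpha\sqrt{1-u'^2}<-\tfrac34+\tfrac{\sqrt7}{4}\alpha<-\tfrac12 .
\]
The linear system $P_1'=-2Se^{2\lambda_2}P_2$, $P_2'=2Se^{2\lambda_1}P_1$ then has integrable coefficients, so $P_1$ and $P_2$ are bounded. Consequently the right-hand sides of \eqref{eq:ode} decay exponentially, locally uniformly in $q$. The same is true of the coefficients of the variational equations, whose solutions therefore grow at most polynomially. The total increments $[\psi]$, $[\chi]$, $[w]$ between $s=-\infty$ and $s=+\infty$ are thus finite and smooth in $q\ne0$.

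Consider the map
\[
\mathcal F(q)=\big([\psi],\ [\chi],\ 2[w]-2[\psi][\chi]\big).
\]
We have $k_1^2=P_1\psi'$, $k_2^2=P_2\chi'$ and $k_3^2=S(w'-2\psi\chi')$. Integrating these identities gives
\[
q\cdot\mathcal F(q)=\int_{-\infty}^{\infty}(k_1^2+k_2^2+2k_3^2)\,ds>0 .
\]
On the unit sphere, $\mathcal F$ is therefore homotopic to the inclusion within $\mathbb R^3\setminus\{0\}$. Let $\delta_b=\operatorname{diag}(b,b,b^2)$. Projecting $\mathcal F$ back onto the sphere along the orbits of $\delta_b$ gives a map of degree one, which is onto. Hence the image of $\mathcal F$ meets every orbit. A dilation combined with a shift of $s$ shows that $\mathcal F(\delta_bq)=\delta_b^{-1}\mathcal F(q)$. So $\mathcal F$ maps onto $\mathbb R^3\setminus\{0\}$, and we can choose $q$ such that $([\psi],[\chi],[w])=(\Phi/2\pi,-Q,-2J)$.

For this choice, integration from $+\infty$ gives $\chi=O(e^{2\lambda_2})$. Then $(w-2\psi\chi)'=Se^{2\lambda_3}-2\psi'\chi=O(e^{2\lambda_3})$, so that $w-2\psi\chi=O(e^{2\lambda_3})$. This proves \eqref{eq:decay}.
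\end{proof}

\subsection{The black-hole}

Define $M>0$, $a$ and $r$ by
\[
M^2-J^2/M^2=\sigma^2,\qquad a=J/M,\qquad r=M+\sigma\cosh\xi .
\]
As $\sigma>0$ and $J$ vary, $(M,a)$ runs over all subextremal Kerr parameters.

\begin{theorem}\label{th:main}
Let $\sigma>0$, let $(\Phi,Q,J)\neq0$, and let $c$ be a centered background with these values.
\begin{itemize}
\item[(i)] There is a regular harmonic map $\Psi$ such that, as $r\to\infty$, $d(\Psi,c(\ln\rho))=O(r^{-1/2})$ uniformly for $\theta\le\pi/2$, and likewise for the mirror image of $c$ for $\theta\ge\pi/2$. It is the only regular harmonic map for which these distances tend to zero uniformly.
\item[(ii)] The corresponding fields $(g,F,\kappa)$ solve Eqs.~\eqref{eq:ER}, with $0<\kappa<\infty$. They are smooth on the whole exterior, with no conical singularity. They extend smoothly to a non-degenerate bifurcate Killing horizon of spherical topology. The charge is $Q$ and the angular momentum is $J$.
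\item[(iii)] If $\Phi\ne0$ and $|\Phi|\neq2\pi|Q|$, then $\Lm\ne0$ on a dense open set.
\end{itemize}
In particular, Entangled Relativity has a neutral black-hole for every $\sigma>0$, every $J$ and every $\Phi\neq0$.
\end{theorem}

\begin{proof}
\emph{An approximate solution.} The potentials of the Kerr metric are $(s,0,0,0,2Jf)$, where, with $\Sigma=r^2+a^2\cos^2\theta$,
\[
e^{2s}=\sin^2\theta\left(r^2+a^2+\frac{2Mra^2\sin^2\theta}{\Sigma}\right),\qquad
f=\frac{\cos\theta}{2}\left(3-\cos^2\theta+\frac{a^2\sin^4\theta}{\Sigma}\right).
\]
With $j=2Je^{-2s}$, they obey $\Delta s=-2j^2|\nabla f|^2$ and $\Delta f=4\nabla s\cdot\nabla f$. Define
\[
I_1=(1-f^2)|\nabla s|^2,\qquad I_2=\nabla s\cdot\nabla f,\qquad I_3=|\nabla f|^2 .
\]
Since $|a|<M<r$, we have $|\nabla s|\le C/\sin\theta$, $|1-f^2|\le C\sin^4\theta$ and $|\nabla f|\le C\sin^3\theta$, with universal constants. Hence
\begin{equation}\label{eq:I}
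|I_1|+|I_2|\le C\sin^2\theta,\qquad I_3\le C\sin^6\theta,\qquad r\sin\theta\le e^s\le2r\sin\theta .
\end{equation}

Write $c=(\bar u,\bar\phi,\bar\psi,\bar\chi,\bar w)$, and evaluate it on the Kerr function $s$ to form
\begin{equation}\label{eq:model}
\boxed{\ \Psi_0=\big(\bar u(s),\ \bar\phi(s),\ \bar\psi(s),\ f\bar\chi(s),\ f\bar w(s)\big).\ }
\end{equation}
For this map, $p_1=k_1\nabla s$, and $p_i=fk_i\nabla s+n_i\nabla f$ for $i=2,3$. Insert this in \eqref{eq:tau}, and use \eqref{eq:ode}, \eqref{eq:k} and
\[
n_2'=k_2-\lambda_2'n_2,\qquad n_3'=k_3-\lambda_3'n_3-2k_1n_2 .
\]
One finds
\begin{equation}\label{eq:tau0}
\begin{aligned}
\tau_u&=-(k_2^2+2k_3^2)I_1+2f(k_2n_2+2k_3n_3)I_2+(n_2^2+2n_3^2-2j^2\bar u')I_3,\\
\tau_\phi&=\alpha k_2^2I_1-2\alpha fk_2n_2I_2-(\alpha n_2^2+2j^2\bar\phi')I_3,\\
\tau_1&=-2k_2k_3I_1+2f(k_2n_3+k_3n_2)I_2+2(n_2n_3-j^2k_1)I_3,\\
\tau_2&=\big[2k_2+(4-2\lambda_2')n_2-2k_1n_3\big]I_2-2fj^2k_2I_3,\\
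\tau_3&=\big[2k_3+(4-2\lambda_3')n_3-2k_1n_2\big]I_2-2fj^2k_3I_3 .
\end{aligned}
\end{equation}
For $s\le0$ we have $k_1,k_2=O(e^s)$, $k_3=O(e^{2s})$, $n_2=O(e^{-s})$ and $n_3,j=O(e^{-2s})$. The coefficients of $I_1$ and $I_2$ are then $O(e^{-2s})$, and those of $I_3$ are $O(e^{-4s})$. By \eqref{eq:I}, $|\tau|\le Cr^{-2}$ there. For $s\ge0$, all coefficients are $O(e^{-s/2})$ by \eqref{eq:decay}. Altogether, there is a constant $C_0$ such that
\begin{equation}\label{eq:C0}
|\tau(\Psi_0)|\le C_0\,r^{-1/2}\qquad\text{on }\M\setminus\mathcal A .
\end{equation}
Moreover, changing $f$ to $1$ in \eqref{eq:model} moves the point by at most $|1-f|(|n_2|+|n_3|)$. For $\theta\le\pi/2$ this is $O(r^{-1/2})$, and $s-\ln\rho=O(1/r)$. So $\Psi_0$ has the asymptotics stated in (i).

\emph{Existence.} Exhaust $\M\setminus\mathcal A$ by smooth bounded domains that are invariant under the rotations and under $\theta\to\pi-\theta$. By (H2), each carries a harmonic map $\Psi_n$ equal to $\Psi_0$ on the boundary. By uniqueness, $\Psi_n$ is rotationally invariant, and $\theta\to\pi-\theta$ acts on it as the mirror map. Since $r-M=\sigma\cosh\xi$, a direct computation gives
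\[
\Delta(r-M)^{-1/2}\le-\tfrac14(r-M)^{-1/2}.
\]
By (H1) and the maximum principle, $d(\Psi_n,\Psi_0)\le4C_0(r-M)^{-1/2}$. By (H3), a subsequence converges smoothly on compact subsets of $\M\setminus\mathcal A$. Its limit $\Psi$ is harmonic and obeys
\begin{equation}\label{eq:dist}
d(\Psi,\Psi_0)\le4C_0\,(r-M)^{-1/2}.
\end{equation}
Lemma~\ref{le:reg} in the Appendix shows that $\Psi$ is regular.

\emph{Uniqueness.} A second regular map with the same asymptotics has the same axis values. Its distance to $\Psi$ is thus locally bounded. This distance is subharmonic by (H1) and tends to zero at infinity, so it vanishes.

\emph{The spacetime.} The functions \eqref{eq:reg} are smooth and even, both in $\xi$ and across the axis. The right-hand sides of \eqref{eq:dual} are then smooth, and they integrate to smooth even functions $\omega$ and $A_t$. Their $d\theta$ components vanish at $\xi=0$. So $\omega=\Omega_H$ and $A_t+\Omega_H\psi$ are constant on the horizon, and we set the second constant to zero.

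With $\Gamma=\gamma-2U-\ln\sin\theta$, the metric reads
\[
\tilde g=-\sigma^2e^{-2U}\sinh^2\xi\,dt^2+e^{2U}\sin^2\theta\,(d\varphi-\omega\,dt)^2+e^{2U+2\Gamma}(d\xi^2+d\theta^2).
\]
Equation~\eqref{eq:gamma} becomes
\[
D\Gamma=\frac{\sin\theta\,\big[(1+W)\sinh\xi-2\cosh\xi\,DU\big]}{\cosh\xi\sin\theta-i\sinh\xi\cos\theta},\qquad
W=(DU)^2+(D\phi)^2+\sum_ip_i(D)^2 ,
\]
where $W$ is smooth. Hence $D\Gamma$ is locally bounded, and it is smooth except possibly at the two poles of the horizon. It vanishes on the axis and equals $-2DU$ on the horizon. In addition,
\[
(\partial_\xi^2+\partial_\theta^2)(\Gamma+2U)=1-2\cot\theta\,\partial_\theta U-|\nabla U|^2-|\nabla\phi|^2-\sum_i|p_i|^2
\]
has a smooth and even right-hand side. Extend $\Gamma$ evenly around a pole. It becomes a bounded solution of this Poisson equation in a punctured disc, so it is smooth at the pole too.

The function $\Gamma$ is constant on each half-axis, and the two constants agree by the equatorial symmetry. We set them to zero, which removes any conical singularity. On the horizon $2U+\Gamma$ is constant, and so is the surface gravity $\kappa_H=\sigma e^{-2U-\Gamma}>0$. Introduce $\varphi-\Omega_Ht$ and $x^\pm=\xi e^{\pm\kappa_Ht}$ as coordinates. Then
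\[
\xi^2=x^+x^-,\qquad d\xi^2-\kappa_H^2\xi^2dt^2=dx^+dx^-,\qquad 2\kappa_H\xi^2dt=x^-dx^+-x^+dx^- .
\]
Thus $\tilde g$, $A$ and $\phi$ extend smoothly to the bifurcate horizon $x^+x^-=0$. So does $g=\kappa^2\tilde g$. This proves (ii).

\emph{The matter Lagrangian.} Off the axis and the horizon, $\Lm$ is a positive multiple of $|p_2|^2-|p_1|^2=\Delta\phi/\alpha$. This function is real analytic, because $\Psi$ solves an analytic elliptic system. If (iii) failed, $\phi$ would be harmonic on $\M$, with $|\phi|\le C(1+\xi)$. Its Legendre coefficients in $\cos\theta$ would be multiples of the Legendre polynomials in $\cosh\xi$, so $\phi$ would be constant. By \eqref{eq:dist}, $\bar\phi$ would be constant, hence zero. Then $k_1^2=k_2^2$, and $P_1=\pm P_2$ by analyticity. The equations for $P_1'$ and $P_2'$ then give $SP_1=0$. Either $P_1=0$ and $\Phi=0$, or $S=0$ and $\bar\psi'=\pm\bar\chi'$. In the second case $|\Phi|=2\pi|Q|$.
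\end{proof}

\subsection{Limiting cases}

Weak fields are best described in terms of the axial field $B>0$ and the dimensionless number $\varepsilon=B^2|J|$.

\begin{theorem}\label{th:lim}
There are universal constants $\varepsilon_0,C>0$ with the following property. For $\varepsilon\le\varepsilon_0$ there is a centered background with $Q=0$ and
\begin{equation}\label{eq:ES}
E=\frac{11}{12}B^3J,\qquad S=-\frac{121}{288}B^4J,\qquad \Phi=\frac{48\pi}{13B},
\end{equation}
up to relative errors $O(\varepsilon^2)$. For every $\sigma>0$, the corresponding black-hole obeys, everywhere,
\begin{equation}\label{eq:err}
d(\Psi,\Psi_0)\le C\,B|a|\,\big(1+\sqrt{BM}\big)\sqrt{\frac{M}{r-M}} .
\end{equation}
\end{theorem}

\begin{proof}
By scaling we may set $B=1$. On the Melvin background \eqref{eq:melvin}, the substitution $\rho\to1/\Lambda$ gives the Beta integrals
\[
\int e^{2\lambda_2}(1,\psi,\psi^2)\,ds=\Big(\frac83,\ \frac{32}{11},\ \frac{1536}{385}\Big),\qquad \int e^{2\lambda_3}ds=\frac{576}{385}.
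\]
To first order in $(E,S)$, Eqs.~\eqref{eq:ode} therefore give
\[
[\chi]=\frac83E+\frac{64}{11}S,\qquad [w]=\frac{64}{11}E+\frac{192}{11}S .
\]
This linear map is invertible, so the inverse function theorem solves $[\chi]=0$, $[w]=-2J$ for small $J$. The mirror symmetry makes $E$ and $S$ odd in $J$, and $\Phi$ even. This gives \eqref{eq:ES}.

Now restore $B$ and set $y=Be^s$. For $y\le1$, Eqs.~\eqref{eq:ode} give
\[
\begin{gathered}
k_1=O(y),\qquad k_2,n_2=O(\varepsilon y),\qquad k_3=O(\varepsilon y^2),\qquad \bar u'-1,\ \bar\phi'=O(y^2),\\
n_3=j\,(1+O(y^2)),\qquad |j|=2\varepsilon/y^2 .
\end{gathered}
\]
In \eqref{eq:tau0}, the coefficients of $I_1$ and $I_2$ are then $O(\varepsilon/y)$, and those of $I_3$ are $O(\varepsilon^2/y^3)$. By \eqref{eq:I} and $|J|\le r^2$, we get $|\tau|\le CB|J|/r$.

For $y\ge1$, the estimates in the proof of Proposition~\ref{pr:bg} are uniform near the Melvin background. They give $k_2,k_3,n_2,n_3,j=O(\varepsilon y^{-1/2})$, and thus $|\tau|\le C\varepsilon(Br)^{-1/2}$.

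So \eqref{eq:C0} holds with $C_0=CB|a|(1+\sqrt{BM})\sqrt M$, and \eqref{eq:err} follows from \eqref{eq:dist}.
\end{proof}

\subsubsection{$B\to0$}

Fix any $M$ and $|a|<M$. As $B\to0$, the map $\Psi_0$ tends to the Kerr map, and so does $\Psi$ by \eqref{eq:err}. Lemma~\ref{le:reg} bounds all derivatives of the functions \eqref{eq:reg} uniformly in $B$, so these functions converge smoothly. Give $\Omega_H$ its Kerr value, which is a choice of rotating frame. Then $g$ tends to the Kerr metric, $F\to0$ and $\kappa\to1$. The convergence is smooth on compact sets, axis and horizon included.

\subsubsection{$a\to0$}

For $a=0$ one has $e^s=r\sin\theta$, and the background is \eqref{eq:melvin}. The bound \eqref{eq:err} gives $\Psi=\Psi_0$, which is exactly the magnetic solution of \cite{MW} with $r_S=2M$. The same argument as above shows that the rotating solutions converge to it as $a\to0$.

\subsubsection{$\rho\to\infty$}

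Equations~\eqref{eq:ode} give $(\bar\phi-\alpha\bar u)''=2\alpha(k_2^2+k_3^2)$ and $\int(k_2^2+k_3^2)\,ds=E[\chi]+S[w]$. For $Q=0$, the slope of $\bar\phi-\alpha\bar u$ at infinity is therefore exactly $-\alpha(1+4SJ)$. Combining this with $\bar u'^2+\bar\phi'^2\to1$ and \eqref{eq:ES}, we find
\[
\kappa\propto\rho^{-\nu},\qquad \nu=\frac4{13}-\frac{1331}{5616}B^4J^2+O(\varepsilon^4).
\]
The static solution has $\nu=4/13$. This shift is how the solutions avoid Theorem~\ref{th:nogo}.

\subsubsection{No external field}

The flat background $c(s)=(s,0,0,Q,2J)$ is not centered, but it obeys \eqref{eq:decay}. The proof of Theorem~\ref{th:main}(i)--(ii) only uses \eqref{eq:decay} and the sign of the curvature of $h$. Hence, for every $\alpha^2\le3$, every $\sigma>0$ and all $Q$ and $J$, the Einstein--Maxwell--dilaton equations have a smooth black-hole solution with these parameters whose potentials tend to those of flat space. This is an existence counterpart, for zero magnetic charge, to the uniqueness theorem of \cite{Y10}. We do not derive the sharp fall-off of the metric.

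\section{Rotating black-hole in an electric field}

The map
\[
(u,\phi,\psi,\chi,w)\longrightarrow(u,\ -\phi,\ \chi,\ -\psi,\ w-2\psi\chi)
\]
is an isometry of $h$ that preserves $\Theta$. It is the electric--magnetic duality used in \cite{MW}. It leaves $\tilde g$ unchanged, and it sends $\kappa\to\kappa^{-1}$ and $g\to\kappa^{-4}g$.

For $Q=0$, both $\psi$ and $\chi$ vanish on the whole axis. The image of a neutral solution of Theorem~\ref{th:main} is therefore a regular black-hole with the same $J$, with neither electric nor magnetic charge, immersed in an electric flux of magnitude $|\Phi|$. The Lagrangian $\Lm$ changes sign, while $\kappa$ remains positive. The limiting cases carry over: one recovers Kerr as the field vanishes, and the electric solution of \cite{MW} as $a\to0$. Likewise, Theorem~\ref{th:nogo} shows that a neutral black-hole with the electric Melvin asymptotics has $J=0$.

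\section{Discussion}

Entangled Relativity has neutral rotating black-holes, as anticipated in \cite{MW}, and every subextremal Kerr black-hole is a limit of them. The ratio $-R/\Lm$ is smooth and positive on the whole exterior, including at the zeros of $\Lm$. Near the black-hole, the potentials differ from the explicit expression \eqref{eq:model} by $O(Ba)$ at fixed spin, which supports the use of the Kerr metric in astrophysical conditions.

The behavior at infinity is less expected. In General Relativity, a rotating magnetized black-hole generically induces an electric field and a frame dragging that persist along the axis \cite{GMP}. The same effect appears here through $E$ and $S$. In Entangled Relativity these fields also source the gravitational scalar along the entire axis, and this changes the exponent with which $\kappa$ decays. The spin of the black-hole can thus be read from the gravitational coupling arbitrarily far away. The effect is of order $B^4J^2$ and concerns distances beyond $1/B$, so its interest is conceptual rather than observational.

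Several questions remain. We have no closed form for the solutions, and we have not treated extremal horizons or stability. The black-hole is unique once its background is chosen, but we have not shown that $(\Phi,Q,J)$ determines the background uniquely.

\appendix
\section{Regularity on the axis}

\begin{lemma}\label{le:reg}
Let $\Psi$ be a rotationally invariant harmonic map on $\M\setminus\mathcal A$ at bounded distance from $\Psi_0$. Then $\Psi$ is regular. On compact sets, each derivative of the functions \eqref{eq:reg} is bounded in terms of the suprema of $|U|$, $|\phi|$ and of the function $N$ below on a larger compact set.
\end{lemma}

\begin{proof}
We work near a compact part of the northern half-axis, with $\theta<\pi/4$, and shrink the region finitely many times. Translate $\chi$ and $w$ by $-Q$ and $-2J$. Set $\vr=\sin\theta$, $\ell=\nabla\ln\vr$, $U_\pm=U\pm\alpha\phi$, $\mathsf e=|p_1|^2+|p_2|^2+2|p_3|^2$, and
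\[
N_1=e^{-\lambda_1}\psi,\qquad N_2=e^{-\lambda_2}\chi,\qquad N_3=2e^{-\lambda_3}(w-\psi\chi),\qquad N^2=\sum_iN_i^2 .
\]
One has
\begin{equation}\label{eq:dN}
dN_1=p_1-N_1d\lambda_1,\qquad dN_2=p_2-N_2d\lambda_2,\qquad dN_3=2(p_3+N_1p_2-N_2p_1)-N_3d\lambda_3 .
\end{equation}
So $\ln(1+N)$ is a Lipschitz function on the target, as are $u$ and $\phi$. Since $U$, $\phi$ and $N$ are locally bounded for $\Psi_0$, they are locally bounded for $\Psi$.

\emph{Step 1: $N$ is subharmonic in the square and obeys a Hardy bound.} The generator $K$ of dilations is a Killing field with $|K|^2=1+N^2$. In non-positive curvature, the squared norm of a Killing field is convex. Hence $N^2\circ\Psi$ is subharmonic. Being bounded, it is subharmonic across the axis.

Equations~\eqref{eq:tau} and \eqref{eq:dN} give $\operatorname{div}\sum_iN_ip_i=\mathsf e$. For a test function $\eta$ supported off the axis, integration by parts yields
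\[
\int\eta^2\mathsf e\le4\int N^2|\nabla\eta|^2 .
\]
The one-dimensional Hardy inequality in $\theta$ gives $\int v^2\vr^{-m-2}\le C\int|\nabla v|^2\vr^{-m}$ for $m>0$ and $v$ supported off the axis. Apply it to $\eta\psi$ and $\eta\chi$ with $m=2$, and to $\eta(w-\psi\chi)$ with $m=4$, noting that $|\nabla(w-\psi\chi)|\le C\vr^2\sqrt{\mathsf e}$. We obtain
\begin{equation}\label{eq:hardy}
\int\eta^2N^2\vr^{-2}\le C\int N^2|\nabla\eta|^2 .
\end{equation}
Since $N$ is bounded, logarithmic cutoffs extend \eqref{eq:hardy} to functions $\eta$ that do not vanish on the axis.

\emph{Step 2: a first decay rate.} Let $\mathcal B_R$ be a small ball centered on the axis, and let $\mu(R)=\sup_{\mathcal B_R}N^2$. We may assume $\mu(4R)>0$. By \eqref{eq:hardy}, the set $Z=\mathcal B_R\cap\{N^2>\mu(4R)/2\}$ obeys $\int_Z\vr^{-2}\le C_1R^2$. On the other hand, the integral of $\vr^{-2}$ over $\mathcal B_R\cap\{\vr>\beta R\}$ is at least $cR^2\ln(1/\beta)$ for small $\beta$. Fix $\beta$ such that this exceeds $(C_1+1)R^2$. Then $\mathcal B_R\setminus Z$ has volume at least $\beta^2R^4$.

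The weak Harnack inequality \cite[Thm.~8.18]{GT}, applied to the non-negative superharmonic function $\mu(4R)-N^2$, now gives $\mu(R)\le(1-c')\mu(4R)$ with a fixed $c'>0$. By iteration, $N\le C\vr^{2\delta}$ for some $\delta\in(0,1)$.

Consider a ball of radius $\vr/4$ around a point off the axis. After a dilation of the target, its image lies in a fixed compact set. By (H3), $|d\Psi|\le C/\vr$ and $|\nabla^2N_i|\le C/\vr^2$. Interpolation gives $|\nabla N_i|\le C\vr^{\delta-1}$. With \eqref{eq:dN}, this yields
\begin{equation}\label{eq:Hd}
N+\vr\sum_i|p_i|\le C\vr^\delta .
\end{equation}

\emph{Step 3: improving the rate.} Let $L_m=\Delta-m\,\ell\cdot\nabla$, so that
\[
L_m\vr^b=-b\big[(m-b)\cos^2\theta+\sin^2\theta\big]\vr^{b-2}.
\]
Suppose that $v=O(\vr^{b_0})$ and $L_mv=O(\vr^{b-2})$, with $0<b_0<b<m$ and $b\le b_0+2$. Let $\zeta\ge0$ be a smooth function on $\mathbb H^2$ that vanishes on an inner disc and equals one on the outer boundary of the region. For large $C_2$, and then large $C_3$, the function $C_2\zeta\vr^{b_0}+C_3\vr^b$ is a barrier for $\pm v$. The maximum principle and interior estimates give
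\begin{equation}\label{eq:barrier}
v=O(\vr^b),\qquad \nabla v=O(\vr^{b-1})
\end{equation}
over a smaller disc.

The field equations read
\[
\begin{gathered}
\Delta U=1-\mathsf e,\qquad \Delta\phi=\alpha(|p_2|^2-|p_1|^2),\\
L_2\psi=2e^{\lambda_1}(\nabla U_+\cdot p_1-p_2\cdot p_3),\qquad L_2\chi=2e^{\lambda_2}(\nabla U_-\cdot p_2+p_1\cdot p_3),\\
L_4w=4\nabla U\cdot\Theta+2\nabla\psi\cdot\nabla\chi+2\psi L_4\chi .
\end{gathered}
\]
Assume \eqref{eq:Hd}, and let $\delta<\delta'<\min(2\delta,1)$. Then $\Delta U$ and $\Delta\phi$ are $O(\vr^{\delta'-2})$. The Newtonian potential of such a source is bounded and has gradient $O(\vr^{\delta'-1})$. The functions $U$ and $\phi$ differ from these potentials by bounded harmonic functions, which extend across the axis. So $\nabla U,\nabla\phi=O(\vr^{\delta'-1})$.

It follows that $L_2\psi,L_2\chi=O(\vr^{\delta'-1})$ and $L_4w=O(\vr^{\delta'})$. By \eqref{eq:barrier}, Eq.~\eqref{eq:Hd} holds with $\delta'$ in place of $\delta$. Iterating, it holds for every $\delta<1$.

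Consequently $\Delta U,\Delta\phi\in L^p$ for all finite $p$, and $U,\phi\in C^{1,\beta}$ for all $\beta<1$. Also $L_4w=O(\vr^{2-\epsilon})$ for all $\epsilon>0$. One more use of \eqref{eq:barrier} shows that $\hat\psi$, $\hat\chi$ and $\hat w$ are $O(\vr^{-\epsilon})$, with gradients $O(\vr^{-1-\epsilon})$, for every $\epsilon>0$.

\emph{Step 4: smoothness.} We have $\vr^{-m}L_m(\vr^mv)=(\Delta_m-m)v$, where $\Delta_m=\Delta+m\,\ell\cdot\nabla$ is the Laplacian of $\mathbb H^2\times\mathbb S^{m+2}$ on invariant functions. Define
\[
V_1=\nabla\hat\psi+2\hat\psi\ell,\qquad V_2=\nabla\hat\chi+2\hat\chi\ell,\qquad V_3=\nabla\hat w+4\hat w\ell-2\hat\psi V_2 .
\]
Then $p_1=\vr e^{-U_+}V_1$, $p_2=\vr e^{-U_-}V_2$, $p_3=\vr^2e^{-2U}V_3$, and
\[
\begin{aligned}
(\Delta_2-2)\hat\psi&=2\nabla U_+\cdot V_1-2\vr^2e^{-2U_-}V_2\cdot V_3,\\
(\Delta_2-2)\hat\chi&=2\nabla U_-\cdot V_2+2\vr^2e^{-2U_+}V_1\cdot V_3,\\
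(\Delta_4-4)\hat w&=4\nabla U\cdot V_3+2\nabla\hat\psi\cdot V_2+2\hat\psi(\Delta_2-2)\hat\chi .
\end{aligned}
\]
In these higher-dimensional spaces the axis has codimension at least four. By Step 3, the unknowns lie in $W^{1,2}$ and the equations hold weakly across the axis.

An invariant function $v\in C^{1,\beta}$ obeys $\ell\cdot\nabla v=O(\vr^{\beta-1})$. So the first two equations have bounded drift terms $2\nabla U_\pm$, and their remaining sources lie in every $L^p$. Hence $\hat\psi,\hat\chi\in C^{1,\beta}$ for all $\beta<1$. The third equation then has the same form, and $\hat w\in C^{1,\beta}$.

For invariant functions, the class $C^{n,\beta}$ does not depend on the dimension of the sphere, and $v\in C^{n+1,\beta}$ implies $\ell\cdot\nabla v\in C^{n-1,\beta}$. Suppose that all five functions are in $C^{n,\beta}$ with $n\ge1$. Then $\vr^2V_i\cdot V_j\in C^{n-1,\beta}$. Schauder estimates give $C^{n+1,\beta}$ regularity first for $U$ and $\phi$, then for $\hat\psi$ and $\hat\chi$, and finally for $\hat w$. By induction all five are smooth. Every constant above depends only on the region and on the initial bounds on $U$, $\phi$ and $N$.
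\end{proof}

\section*{Data Availability Statement}
This work is analytical and uses no data.

\begin{thebibliography}{99}
\bibitem{LMC} H. Ludwig, O. Minazzoli, S. Capozziello, Merging matter and geometry in the same Lagrangian, Phys. Lett. B \textbf{751}, 576 (2015).
\bibitem{MS} O. Minazzoli, E. Santos, Charged black hole and radiating solutions in entangled relativity, arXiv:2102.10541.
\bibitem{WAM} M. Wavasseur, T. Abrial, O. Minazzoli, Slowly rotating and charged black-holes in Entangled Relativity, arXiv:2411.09327.
\bibitem{MW} O. Minazzoli, M. Wavasseur, Schwarzschild black-hole immersed in an electric or magnetic background in Entangled Relativity, arXiv:2407.17846.
\bibitem{MW2} O. Minazzoli, M. Wavasseur, Compact objects with scalar charge embedded in a magnetic or electric field in Einstein-Maxwell-dilaton theories, arXiv:2502.13829.
\bibitem{DGKT} F. Dowker, J. P. Gauntlett, D. A. Kastor, J. Traschen, Pair creation of dilaton black holes, Phys. Rev. D \textbf{49}, 2909 (1994).
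\bibitem{MWL} L. Ma, P.-Y. Wu, H. L\"u, Schwarzschild black hole in uniform magnetic field in Einstein-Maxwell-dilaton theories, arXiv:2609.19261.
\bibitem{EW} F. J. Ernst, W. J. Wild, Kerr black holes in a magnetic universe, J. Math. Phys. \textbf{17}, 182 (1976).
\bibitem{GMP} G. W. Gibbons, A. H. Mujtaba, C. N. Pope, Ergoregions in magnetised black hole spacetimes, arXiv:1301.3927.
\bibitem{Y13} S. Yazadjiev, Electrically charged dilaton black holes in external magnetic field, arXiv:1302.5530.
\bibitem{MLL} L. Ma, Z.-C. Li, H. L\"u, Melvin-type electromagnetized Kerr black hole in Kaluza-Klein and Einstein-Maxwell-dilaton-axion theories, arXiv:2611.23379.
\bibitem{HH} J. H. Horne, G. T. Horowitz, Rotating dilaton black holes, Phys. Rev. D \textbf{46}, 1340 (1992).
\bibitem{HRC} C. Herdeiro, E. Radu, E. dos Santos Costa Filho, Charged, rotating black holes in Einstein-Maxwell-dilaton theory, JCAP \textbf{04} (2026) 005, arXiv:2506.15798.
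\bibitem{Y10} S. Yazadjiev, A classification (uniqueness) theorem for rotating black holes in 4D Einstein-Maxwell-dilaton theory, Phys. Rev. D \textbf{82}, 124050 (2010), arXiv:1009.2442.
\bibitem{W90} G. Weinstein, On rotating black holes in equilibrium in general relativity, Commun. Pure Appl. Math. \textbf{43}, 903 (1990).
\bibitem{W96} G. Weinstein, $N$-black hole stationary and axially symmetric solutions of the Einstein-Maxwell equations, arXiv:gr-qc/9412036; Harmonic maps with prescribed singularities into Hadamard manifolds, Math. Res. Lett. \textbf{3}, 835 (1996).
\bibitem{KWY} M. Khuri, G. Weinstein, S. Yamada, Stationary vacuum black holes in 5 dimensions, arXiv:1711.05229.
\bibitem{LT} Y. Y. Li, G. Tian, Regularity of harmonic maps with prescribed singularities, Commun. Math. Phys. \textbf{149}, 1 (1992).
\bibitem{Ng} L. Nguyen, Singular harmonic maps and applications to general relativity, Commun. Math. Phys. \textbf{301}, 411 (2011).
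\bibitem{SY} R. Schoen, S.-T. Yau, Compact group actions and the topology of manifolds with non-positive curvature, Topology \textbf{18}, 361 (1979).
\bibitem{Ham} R. S. Hamilton, \emph{Harmonic Maps of Manifolds with Boundary}, Lecture Notes in Math. 471 (Springer, 1975).
\bibitem{Cheng} S.-Y. Cheng, Liouville theorem for harmonic maps, Proc. Sympos. Pure Math. \textbf{36}, 147 (1980).
\bibitem{BM} L. Bixano, T. Matos, Harmonic branches of Einstein--Maxwell--scalar field gravity: exact solutions and regularity, arXiv:2610.29089.
\bibitem{AMV} M. Astorino, R. Martelli, A. Vigan\`o, Black holes in a swirling universe, Phys. Rev. D \textbf{106}, 064014 (2022).
\bibitem{GT} D. Gilbarg, N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed. (Springer, 1983).
\end{thebibliography}

\end{document}
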